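\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BN}{\mathbb N}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ii}{\mathbf i}

\begin{document}

\title{On the coefficients of rank two scattering diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients $\tau(i,j)$ of the wall functions of a rank two cluster scattering diagram are polynomials in the entries $b,c$ of the exchange matrix and one more parameter $g$. We prove two of the three conjectures of Elgin, Reading, and Stella on these polynomials that had remained open. The first one says that $\max(i,j)!\cdot\tau(i,j)$ has integer coefficients. We deduce it from a theorem on arbitrary initial walls, which also gives the signs of the coefficients. The second one is a formula for a certain wall in the case $(b,c)=(1,5)$. We deduce it from a parametrization of this wall valid for all $b$ and $c$. The third conjecture, on log-concavity, is proved only for some infinite families of pairs $(i,j)$.
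\end{abstract}

\subjclass[2020]{Primary 13F60; Secondary 05A15, 14N35}
\keywords{Scattering diagram, tropical vertex, attractor, Wiener--Hopf factorization, divided powers}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{The purpose of this article}
The cluster scattering diagram of rank two \cite{GHKK} is obtained from a pair of positive integers $b,c$ by a recursive rule. For $bc>4$ the outcome is complicated, and closed formulas are known only for a few of the walls. On the basis of computer experiments, T.~Elgin, N.~Reading, and S.~Stella \cite{ERS} made eighteen conjectures about the coefficients of the wall functions. Fifteen of them were proved in \cite{Ak} and \cite{BLMMR}. The latter article lists Conjectures 4, 12, and 13 as unsolved.

We prove Conjectures 4 and 13, both in a stronger form. We do \emph{not} prove Conjecture 12 in general; the cases that we can treat are given in Subsect.~\ref{ss:intro-logconcave}.

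\subsection{The polynomials $\tau(i,j)$}

\subsubsection{Wall functions}\label{sss:walls}
Let $K$ be a field of characteristic $0$. Given coprime integers $p,q\ge 0$ and a series $f\in 1+tK[[t]]$, consider the formal transformation of the plane
\[
T_{p,q}(f):(x,y)\mapsto \bigl(x\cdot f(x^py^q)^{-q},\; y\cdot f(x^py^q)^{p}\bigr).
\]
Fix two series $F_1,F_2\in 1+tK[[t]]$, called the \emph{initial walls}, and set $T_1:=T_{1,0}(F_1)$, $T_2:=T_{0,1}(F_2)$. By a theorem of M.~Kontsevich and Y.~Soibelman (see \cite{KS1} or \cite[Sect.~1]{GPS}), there is a unique family of series $f_{p,q}\in 1+tK[[t]]$, indexed by pairs of coprime positive integers, such that
\begin{equation}\label{e:KS}
T_2\circ T_1=T_1\circ\Bigl(\prod_{p,q} T_{p,q}(f_{p,q})\Bigr)\circ T_2 .
\end{equation}
Here $\circ$ is composition of maps, and $q/p$ increases from left to right in the product. The $f_{p,q}$ are the \emph{wall functions}. For example, if $F_1=F_2=1+t$ then $f_{1,1}=1+t$ and the other wall functions equal~$1$.

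\subsubsection{The cluster case}
Take $F_1=(1+t)^c$ and $F_2=(1+t)^b$. The quantities $\tau(i,j)$, $i,j>0$, are defined by
\begin{equation}\label{e:tau}
1+\sum_{k\ge 1}\tau(kp,kq)\,t^k=f_{p,q}(t)^{g/bc}.
\end{equation}
If $b,c$ are positive integers and $g=\gcd(pb,qc)$ then \eqref{e:tau} is a wall function of the cluster scattering diagram. This is the ``change of lattice'' formula, see \cite[Example 1.15]{GHKK} and \cite[Sect.~2]{BLMMR}. If $b,c,g$ are independent variables then \eqref{e:tau} defines the polynomials $\tau(i,j)\in\BQ[b,c,g]$ to which the conjectures refer, see \cite[Sect.~1]{BLMMR}. For instance,
\[
\tau(1,j)=\frac gb\binom bj,\qquad \tau(2,3)=\frac g6\,(b-1)(3bc-2b-3c+1).
\]

\subsection{Denominators}
The first assertion of the next theorem is Conjecture 4 of \cite{ERS}.

\begin{thm}\label{t:A}
For all $i,j>0$ one has $\max(i,j)!\cdot\tau(i,j)\in\BZ[b,c,g]$. Moreover,
\[
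(-1)^{i+j}\max(i,j)!\cdot\tau(i,j)
\]
is a polynomial in $-b$, $-c$, $g$ with non-negative integer coefficients.
\end{thm}

For comparison, if $i$ and $j$ are coprime then the expansion into products of binomial coefficients given in \cite{BLMMR} yields the denominator $i!\cdot j!$. According to the theorem, the smaller of the two factorials is superfluous. The larger one cannot be reduced at any prime not dividing $\min(i,j)$, see Proposition~\ref{p:sharp}.

Theorem~\ref{t:A} will be deduced from Theorem~\ref{t:universal}, which deals with arbitrary $F_1$ and $F_2$.

\subsection{The wall $(2,1)$}

\begin{thm}\label{t:B}
Let $b,c$ be positive integers. In the ring $\BQ[g][[\theta]]$ one has
\[
1+\sum_{j\ge 1}\tau(2j,j)\,t^j=S^g,\quad\mbox{where}\quad
S=\frac{\cos (c-2)\theta}{\cos c\theta},\quad
t=\frac{\sin^2 2\theta}{\cos^2 c\theta}\cdot S^{-(c-2)(2b-1)} .
\]
\end{thm}

Since $t=4\theta^2+\ldots$, this determines all the numbers $\tau(2j,j)$. If $b=1$ and $c=5$ then the cluster scattering diagram corresponds to $g=1$, and we obtain Conjecture 13 of \cite{ERS}:

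\begin{cor}\label{c:B}
For $b=1$, $c=5$, $g=1$ and every $j\ge 1$ one has
\[
\tau(2j,j)=\frac1j\sum_{l\ge 0}\binom{l}{j-l+1}\binom{j+l-1}{l}.
\]
\end{cor}

\subsection{Log-concavity}\label{ss:intro-logconcave}
Let $P_{i,j}\in\BQ[m]$ be obtained from $\tau(i,j)$ by setting $b=c=g=m$. Conjecture 12 of \cite{ERS} says that the coefficients of $P_{i,j}$ are unimodal and log-concave. One can understand this as a statement about the absolute values of the ordinary coefficients, or about the coefficients in the basis $\binom mk$. In Proposition~\ref{p:logconcave} we prove both versions under the assumption that $\min(i,j)\le 2$ or $|i-j|\le 1$.

\subsection{The method and its relation to earlier work}
We compute one wall function without computing the others. To this end, we let $\BG_m$ act on the plane so that the monomial $x^py^q$ is invariant. Then $\BG_m$ acts by conjugation on the group of formal transformations. The factor $T_{p,q}(f_{p,q})$ of \eqref{e:KS} is fixed, the factors to the left of it are attracted to the identity, and those to the right of it are repelled from the identity. So $f_{p,q}$ can be read off from \emph{any} decomposition of $T_2\circ T_1$ into an element of the attractor and an element of the repeller (Proposition~\ref{p:key}). Finding such a decomposition amounts to solving two coupled Wiener--Hopf problems.

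The argument of Proposition~\ref{p:key} is the usual proof of uniqueness for Birkhoff factorization. In the theory of wall-crossing, equations of a similar shape appear in the work of D.~Gaiotto, G.~Moore, and A.~Neitzke \cite{GMN}, and the idea of recovering wall-crossing transformations from rational curves in a glued space is used in \cite{KS2}. If our equations are solved by iteration, the result is a sum over weighted bipartite trees. Sums of this kind were obtained from quiver moduli in \cite{We,RSW,CS}. In particular, C.~C\'ordova and S.-H.~Shao \cite{CS} treated integer slopes for Kronecker quivers, and formula \eqref{e:logS} below is close to their result. Algebraic equations for some walls were found by T.~Mainiero \cite{Ma}. Other general descriptions of the wall functions are given in \cite{GPS} (Gromov--Witten invariants), \cite{RW} (quiver moduli), and \cite{BLM} (tight gradings); we do not use them.

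\subsection{Organization of the paper}
Section~\ref{s:one wall} contains the equations for a single wall function. Theorem~\ref{t:A} is proved in Section~\ref{s:denominators}. In Section~\ref{s:integer} we solve the factorization problem for the walls $(p,1)$ and prove Theorem~\ref{t:B} and Corollary~\ref{c:B}. Section~\ref{s:logconcave} is about log-concavity.

\subsection{Conventions and recollections}

\subsubsection{Notation}
We set $\BN:=\{0,1,2,\ldots\}$. The coefficient of $t^k$ in a series $h$ is denoted by $[t^k]h$. The ideal $(x,y)\subset K[[x,y]]$ is denoted by $\fm$, and topological terms refer to the $\fm$-adic topology.

\subsubsection{Contracting maps}\label{sss:contracting}
A map from $\fm$ (or from $\fm\times\fm$) to itself is \emph{contracting} if for every $n$ it takes elements congruent modulo $\fm^n$ to elements congruent modulo $\fm^{n+1}$. Such a map has exactly one fixed point. This point is the limit of the iterates of any element, so it lies in every non-empty closed subset stable under the map. The same applies to $tK[[t]]$ in place of $\fm$.

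\section{Equations for a single wall}\label{s:one wall}

Throughout this section $K$, $F_1$, $F_2$ are as in Subsect.~\ref{sss:walls}. We fix coprime positive integers $p,q$ and write $f:=f_{p,q}$, $s:=x^py^q$.

\subsection{The group $\CG$, its attractor and repeller}

\subsubsection{The group}
For a commutative $\BQ$-algebra $R$, let $\CG(R)$ be the set of formal maps
\begin{equation}\label{e:gamma}
\gamma=(xe^{\xi},\,ye^{\eta}),\qquad \xi,\eta\in (x,y)\subset R[[x,y]].
\end{equation}
It is a group under composition. We set $\CG:=\CG(K)$. All the factors in \eqref{e:KS} belong to $\CG$.

\subsubsection{Weights}
The \emph{weight} of a monomial $x^iy^j$ is the integer $iq-jp$. The monomials of weight $0$ are the powers of $s$. For $h\in K[[x,y]]$ we write $[h]_{>0}$, $[h]_0$, $[h]_{<0}$, $[h]_{\le 0}$ for the sum of those terms of $h$ whose weight satisfies the indicated condition.

Let $\CG^+$ (resp.~$\CG^-$, $\CG^0$) be the set of elements \eqref{e:gamma} such that all terms of $\xi$ and $\eta$ have weight $\ge 0$ (resp.~$\le 0$, $=0$). Thus $\CG^+\cap\CG^-=\CG^0$. Define $\pi^{\pm}:\CG^{\pm}\to\CG^0$ by replacing $\xi,\eta$ with $[\xi]_0,[\eta]_0$.

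\begin{lem}
$\CG^+$, $\CG^-$, and $\CG^0$ are closed subgroups of $\CG$. The maps $\pi^{\pm}$ are continuous homomorphisms which restrict to the identity on $\CG^0$.
\end{lem}

\begin{proof}
Set $\lambda_z(x,y):=(z^qx,z^{-p}y)$. The map $\gamma\mapsto\lambda_z^{-1}\circ\gamma\circ\lambda_z$ is a homomorphism $\CG\to\CG(K[z,z^{-1}])$. It multiplies each term of weight $n$ in $\xi$ and $\eta$ by $z^n$. Hence $\CG^+$ is the preimage of the subgroup $\CG(K[z])$, and $\pi^+$ is obtained by setting $z=0$. For $\CG^-$ replace $z$ by $z^{-1}$. The remaining assertions are clear.
\end{proof}

\subsection{Extracting the wall function}

\begin{prop}\label{p:key}
Suppose that $\gamma\in\CG$ satisfies
\[
\gamma_-:=T_1^{-1}\circ\gamma\in\CG^-,\qquad \gamma_+:=T_2\circ\gamma\in\CG^+ .
\]
Then $T_{p,q}(f)\circ\pi^-(\gamma_-)=\pi^+(\gamma_+)$.
\end{prop}

\begin{proof}
Write \eqref{e:KS} as $T_2\circ T_1=h_+\circ h_0\circ h_-$, where $h_0=T_{p,q}(f)$ and $h_+$ (resp.~$h_-$) is the product of all the factors to the left (resp.~right) of $h_0$. A monomial $x^iy^j\ne 1$ has positive weight if $j/i<q/p$ and negative weight if $j/i>q/p$. So $h_{\pm}\in\operatorname{Ker}\pi^{\pm}$ and $h_0\in\CG^0$.

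Since $T_2\circ T_1\circ\gamma_-=\gamma_+$, we have
\[
h_0\circ h_-\circ\gamma_-=h_+^{-1}\circ\gamma_+ .
\]
The left side is in $\CG^-$ and the right side is in $\CG^+$, so both are in $\CG^0$. Therefore the equality persists if we apply $\pi^-$ to the left side and $\pi^+$ to the right side.
\end{proof}

\subsection{The equations}
Set $\ell_1:=\log F_1$ and $\ell_2:=\log F_2$. Consider the following system for $u,v\in\fm$:
\begin{equation}\label{e:system}
u=[\ell_1(xe^v)]_{>0},\qquad v=[\ell_2(ye^u)]_{<0}.
\end{equation}
Its right side is a contracting map, so there is exactly one solution.

\begin{thm}\label{t:system}
Let $(u,v)$ be the solution of \eqref{e:system}.

(i) There is a series $L\in sK[[s]]$ such that
\[
[\ell_1(xe^v)]_0=pL(s),\qquad [\ell_2(ye^u)]_0=qL(s).
\]

(ii) The series $M:=\log f$ is the unique solution in $tK[[t]]$ of the equation
\begin{equation}\label{e:M}
M(t)=L\bigl(te^{pqM(t)}\bigr).
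\end{equation}
\end{thm}

\begin{proof}
Set $u_0:=[\ell_1(xe^v)]_0$, $v_0:=[\ell_2(ye^u)]_0$, and $\gamma:=(xe^v,ye^u)$. Then
\[
\gamma_-=\bigl(xe^v,\;ye^{u-\ell_1(xe^v)}\bigr),\qquad
\gamma_+=\bigl(xe^{v-\ell_2(ye^u)},\;ye^u\bigr).
\]
By \eqref{e:system}, $\gamma_{\pm}\in\CG^{\pm}$, and
\[
\pi^-(\gamma_-)=(x,\,ye^{-u_0}),\qquad \pi^+(\gamma_+)=(xe^{-v_0},\,y).
\]
Set $L:=M(se^{-qu_0})$. Proposition~\ref{p:key} says that
\[
(xe^{-qL},\,ye^{-u_0+pL})=(xe^{-v_0},\,y).
\]
This proves (i). It also shows that $L(s)=M(t)$, where $t:=se^{-pqL(s)}$. The substitution $s\mapsto t$ is invertible, and $s=te^{pqM(t)}$. So \eqref{e:M} holds. Uniqueness follows from Subsect.~\ref{sss:contracting}.
\end{proof}

\begin{rem}\label{r:symmetry}
Interchanging $(x,p,\ell_1,u)$ with $(y,q,\ell_2,v)$ reverses the sign of all weights and preserves \eqref{e:system}. So it does not change $L$ and $M$. In other words, the wall function $f_{p,q}$ for $(F_1,F_2)$ equals the wall function $f_{q,p}$ for $(F_2,F_1)$.
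\end{rem}

\section{Denominators}\label{s:denominators}

\subsection{Formulation of the result}

\subsubsection{The universal coefficients}\label{sss:universal}
Let $\alpha_n,\beta_n$ ($n\ge 1$) be independent variables, let $K=\BQ(\alpha,\beta)$, and take
\[
\ell_1(t)=\sum_{n\ge 1}\frac{\alpha_n}{n}\,t^n,\qquad \ell_2(t)=\sum_{n\ge 1}\frac{\beta_n}{n}\,t^n .
\]
Define $N_{i,j}$ for $i,j>0$ by
\[
\log f_{p,q}=\sum_{k\ge 1}N_{kp,kq}\,t^k .
\]

Give $\alpha_n$ the bidegree $(n,0)$ and $\beta_n$ the bidegree $(0,n)$. Consider the series in which the coefficient of each $x^iy^j$ is a polynomial in $\alpha,\beta$, homogeneous of bidegree $(i,j)$. They form a closed $\BQ$-subalgebra of $K[[x,y]]$, which contains $\alpha_nx^n$ and $\beta_ny^n$ and is stable under truncation by weight. By Subsect.~\ref{sss:contracting} and Theorem~\ref{t:system}, it contains $u$, $v$, $L(s)$, and $M(s)$. So $N_{i,j}\in\BQ[\alpha,\beta]$ is homogeneous of bidegree $(i,j)$.

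Equations \eqref{e:system} and \eqref{e:M} are compatible with specializing the variables. Hence the wall functions for any initial walls are obtained by evaluating the polynomials $N_{i,j}$.

\begin{thm}\label{t:universal}
For all $i,j>0$ one has $\max(i,j)!\cdot N_{i,j}\in\BN[\alpha,\beta]$.
\end{thm}

\subsubsection{Plan}
By Remark~\ref{r:symmetry}, we may assume that $p\le q$. We then have to show that the denominators are those of divided powers of $y$ alone. This is false for $u$, because $u$ contains the summand $\ell_1(x)$. We will see that this summand is the only obstacle, and that in the equation for $v$ the truncation by weight discards all the terms in which it could do harm.

\subsection{Divided powers of $y$}
Let $A\subset K$ be a subsemiring, i.e., a subset containing $0,1$ and closed under addition and multiplication. Let $H(A)$ be the set of series
\[
\sum_{i,j\ge 0}h_{ij}\,x^i\frac{y^j}{j!},\qquad h_{ij}\in A,
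\]
and let $J(A)\subset H(A)$ be defined by the condition that $h_{i0}=0$ for all $i$. Then $H(A)$ is a subsemiring of $K[[x,y]]$, the set $J(A)$ is closed under addition, and $H(A)\cdot J(A)\subset J(A)$. Both sets are closed in $K[[x,y]]$ and stable under truncation by weight. The next lemma is due to A.~Hurwitz.

\begin{lem}\label{l:Hurwitz}
If $h\in J(A)$ then $h^n/n!\in J(A)$ for all $n\ge 1$. In particular, $e^h\in H(A)$.
\end{lem}

\begin{proof}
A series divisible by $y$ lies in $J(A)$ if and only if its derivative with respect to $y$ lies in $H(A)$. Use this, the identity $\partial_y(h^n/n!)=\partial_yh\cdot h^{n-1}/(n-1)!$, and induction on $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:universal}}
Assume that $p\le q$. Set $A:=\BN[\alpha,\beta]$, $H:=H(A)$, $J:=J(A)$. We have to show that $M(s)\in J$.

Introduce the new unknown $w:=u-\ell_1(x)$ and set
\[
\Phi(v):=\ell_1(xe^v)-\ell_1(x),\qquad \Psi(w):=\ell_2\bigl(ye^{\ell_1(x)+w}\bigr).
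\]
All terms of $\ell_1(x)$ have positive weight. So \eqref{e:system} and Theorem~\ref{t:system}(i) become
\begin{equation}\label{e:system2}
w=[\Phi(v)]_{>0},\qquad v=[\Psi(w)]_{<0},
\end{equation}
\begin{equation}\label{e:L2}
pL=[\Phi(v)]_0,\qquad qL=[\Psi(w)]_0 .
\end{equation}

\begin{lem}\label{l:main}
(i) If $v\in J$ then $\Phi(v)\in J$.

(ii) If $w\in J$ and all terms of $w$ have positive weight then $[\Psi(w)]_{\le 0}\in J$.
\end{lem}

\begin{proof}
(i) One has
\[
\Phi(v)=\sum_{n\ge 1}\alpha_nx^n\,\frac{e^{nv}-1}{n}=\sum_{n,k\ge 1}n^{k-1}\alpha_nx^n\,\frac{v^k}{k!},
\]
and each summand is in $J$ by Lemma~\ref{l:Hurwitz}.

(ii) Write $e^{n\ell_1(x)}=\sum_{r\ge 0}E_{n,r}x^r$. Then
\begin{equation}\label{e:Psi}
\Psi(w)=\sum_{n\ge 1}\sum_{r\ge 0}\frac{\beta_nE_{n,r}}{n}\,x^ry^n\cdot e^{nw}.
\end{equation}
If $r>n$ then every term of $x^ry^ne^{nw}$ has weight at least $rq-np$, which is positive because $p\le q$. So the summands with $r>n$ do not contribute to $[\Psi(w)]_{\le 0}$.

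We claim that the summands with $r\le n$ belong to $J$. By Lemma~\ref{l:Hurwitz}, $e^{nw}\in H$, so it is enough to check that
\begin{equation}\label{e:claim}
\frac{n!}{n}\,E_{n,r}\in A\qquad\mbox{for } 0\le r\le n .
\end{equation}
For $r=0$ this is clear because $E_{n,0}=1$. For $r\ge 1$ the exponential formula gives
\[
r!\,E_{n,r}=\sum_{\sigma\in S_r}\;\prod_{C}\,n\alpha_{|C|},
\]
where $C$ runs through the cycles of the permutation $\sigma$. Each $\sigma$ has at least one cycle, so $r!\,E_{n,r}/n\in A$. Since $n!/r!\in\BN$, we get \eqref{e:claim}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:universal}]
Consider the set of pairs $(w,v)\in J\times J$ such that all terms of $w$ have positive weight. It is non-empty and closed. By Lemma~\ref{l:main}, it is stable under the contracting map given by the right side of \eqref{e:system2}. So it contains the solution of \eqref{e:system2}.

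Applying Lemma~\ref{l:main} to \eqref{e:L2}, we see that $pL\in J$ and $qL\in J$. A rational number whose products with the coprime integers $p$ and $q$ both lie in $\BN$ is itself in $\BN$. Hence $L\in J$. Equivalently, if $L=\sum_kL_ks^k$ then $L_ks^k\in J$ for each $k$.

By \eqref{e:M}, the series $M(s)$ is the fixed point of the contracting map
\[
\fm\to\fm,\qquad h\mapsto\sum_{k\ge 1}L_ks^k\,e^{kpqh}.
\]
By Lemma~\ref{l:Hurwitz}, this map preserves $J$. So $M(s)\in J$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}
The initial walls $(1+t)^c$ and $(1+t)^b$ correspond to
\[
\alpha_n=(-1)^n\cdot(-c),\qquad \beta_n=(-1)^n\cdot(-b).
\]
Let $N_{i,j}(b,c)$ be the resulting value of $N_{i,j}$. Consider a monomial of bidegree $(i,j)$ which has $d$ factors of the form $\alpha_n$ and $d'$ factors of the form $\beta_n$. It specializes to $(-1)^{i+j}(-c)^d(-b)^{d'}$. Moreover, $d,d'\ge 1$ because $i,j>0$. So Theorem~\ref{t:universal} implies that
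\begin{equation}\label{e:specialized}
(-1)^{i+j}\max(i,j)!\cdot\frac{g}{bc}\,N_{i,j}(b,c)\in A',\qquad A':=\BN[-b,-c,g].
\end{equation}

By Remark~\ref{r:symmetry}, we may again assume that $p\le q$. Then \eqref{e:specialized} means that
\[
h:=\sum_{k\ge 1}(-1)^{kp+kq}\,\frac{g}{bc}\,N_{kp,kq}(b,c)\,x^{kp}y^{kq}
\]
lies in $J(A')$. By Lemma~\ref{l:Hurwitz}, $e^h\in H(A')$. On the other hand, \eqref{e:tau} gives
\[
e^h=1+\sum_{k\ge 1}(-1)^{kp+kq}\,\tau(kp,kq)\,x^{kp}y^{kq}.
\]
The theorem follows. \qed

\subsection{Sharpness}

\begin{prop}\label{p:sharp}
Let $i\le j$, and let $D$ be the least positive integer such that $D\cdot\tau(i,j)\in\BZ[b,c,g]$. Then every prime factor of $j!/D$ divides $i$.
\end{prop}

\begin{proof}
Write $(i,j)=(kp,kq)$. For the initial walls $(1+t)^c$ and $(1+t)^b$, equations \eqref{e:system} show that $u\equiv 0$ and $v\equiv b\log(1+y)$ modulo $c$. So modulo $c^2$ we have
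\[
pM(s)\equiv pL(s)\equiv c\cdot\bigl[\log(1+x(1+y)^b)\bigr]_0 .
\]
Therefore the coefficient of $g^1c^0$ in $\tau(i,j)$ equals $\frac{(-1)^{i-1}}{pib}\binom{ib}{j}$. As a polynomial in $b$, it has leading coefficient $\pm\, i^{j-1}/(p\cdot j!)$. Hence $j!$ divides $D\cdot i^{j-1}$.
\end{proof}

\section{The walls $(p,1)$}\label{s:integer}

In this section $b,c$ are positive integers, $K=\BC$, $F_1=(1+t)^c$, $F_2=(1+t)^b$, and $q=1$. So $s=x^py$. The substitution $y=sx^{-p}$ embeds $\BC[[x,y]]$ into $\BC((x))[[s]]$, and the weight of a monomial becomes the exponent of $x$.

\subsection{An explicit factorization}
By the Weierstrass preparation theorem in $\BC[[x,s]]$, one can write
\begin{equation}\label{e:Weierstrass}
x^p+s(1+x)^c=W\cdot U,
\end{equation}
where $W\in\BC[[s]][x]$ is monic of degree $p$, $W\equiv x^p$ modulo $s$, and $U\in 1+s\,\BC[[x,s]]$. Set
\[
B:=W/x^p,\qquad \Pi:=B|_{x=-1}\in 1+s\,\BC[[s]],\qquad S:=\Pi^{-1/p}.
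\]
Each term of $B-1$ is a multiple of some $sx^{r-p}=x^ry$ with $0\le r<p$ by a constant and a power of $s$. So $B-1$ lies in $\fm$, and all its terms have negative weight. Dividing \eqref{e:Weierstrass} by $x^p$, we get
\begin{equation}\label{e:BU}
1+y(1+x)^c=B\cdot U .
\end{equation}

\begin{prop}\label{p:integer}
(i) One has $1+\sum_{k\ge 1}\tau(kp,k)\,t^k=S^g$, where $t=s\cdot S^{-bp(c-p)}$.

(ii) One has
\begin{equation}\label{e:logS}
\log S=\sum_{n\ge 1}\frac{(-1)^{n-1}}{nc}\binom{nc}{np}s^n .
\end{equation}
\end{prop}

\begin{proof}
We will apply Proposition~\ref{p:key} to
\[
\gamma:=\bigl(x(B/\Pi)^b,\;y(1+x)^c\bigr)\in\CG .
\]
By \eqref{e:BU}, $\gamma_+=(x(\Pi U)^{-b},\,y(1+x)^c)$. So $\gamma_+\in\CG^+$ and
\[
\pi^+(\gamma_+)=\bigl(x(\Pi U_0)^{-b},\,y\bigr),\qquad U_0:=U|_{x=0}.
\]

The series $1+x(B/\Pi)^b$ is a Laurent polynomial in $x$ over $\BC[[s]]$ with top term $\Pi^{-b}x$. It vanishes at $x=-1$ by the definition of $\Pi$. So it equals $(1+x)V$, where $V\in\BC[[s]][x^{-1}]$ has constant term $\Pi^{-b}$. Note that $V\in 1+\fm$, because $V$ is a ratio of two elements of $1+\fm$. We get $\gamma_-=(x(B/\Pi)^b,\,yV^{-c})$. So $\gamma_-\in\CG^-$ and
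\[
\pi^-(\gamma_-)=\bigl(x\Pi^{-b},\,y\Pi^{bc}\bigr).
\]

The value of the monomial $x^py$ at $\pi^-(\gamma_-)$ is $s\Pi^{b(c-p)}=t$. Thus the two coordinates of the equality from Proposition~\ref{p:key} read
\[
f_{p,1}(t)=U_0^{\,b},\qquad f_{p,1}(t)^p=\Pi^{-bc}.
\]
The second one means that $f_{p,1}(t)=S^{bc}$, which is (i). The first one then gives $c\log S=\log U_0$. By \eqref{e:BU}, $\log U_0=[\log(1+y(1+x)^c)]_0$, and expanding the logarithm we obtain (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{t:B}}
Let $p=2$. We will find the roots of $W$ after a change of the variable $s$. Let $\ii=\sqrt{-1}$, and define elements of $\BC[[\theta]]$ by
\[
\Sigma:=\frac{\cos(c-2)\theta}{\cos c\theta},\qquad \zeta_{\pm}:=\Sigma^{-1}e^{\pm 2\ii\theta}-1 .
\]
Using the identity $\cos(c-2)\theta=\cos c\theta\cos 2\theta+\sin c\theta\sin 2\theta$, we find that
\[
\zeta_{\pm}=\pm\,\ii\, e^{\pm\ii c\theta}\,\frac{\sin 2\theta}{\cos(c-2)\theta}.
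\]
Hence for both signs
\[
-\frac{\zeta_{\pm}^2}{(1+\zeta_{\pm})^c}=s(\theta),\qquad\mbox{where}\quad
s(\theta):=\frac{\sin^2 2\theta}{\cos^2(c-2)\theta}\,\Sigma^c=\frac{\sin^2 2\theta}{\cos^2 c\theta}\,\Sigma^{c-2}.
\]
Substitute $s=s(\theta)$ into \eqref{e:Weierstrass}. Then $\zeta_+$ and $\zeta_-$ are distinct roots of the left side lying in $\theta\,\BC[[\theta]]$. Since $U$ is a unit, $W=(x-\zeta_+)(x-\zeta_-)$. So
\[
\Pi=(1+\zeta_+)(1+\zeta_-)=\Sigma^{-2},
\]
which means that $S=\Sigma$. The variable $t$ from Proposition~\ref{p:integer}(i) becomes $s(\theta)\Sigma^{-2b(c-2)}$, and this is the series $t$ from the theorem. \qed

\subsection{Proof of Corollary~\ref{c:B}}
Let $b=g=1$, $c=5$. Set $\kappa:=2\cos 2\theta$. Then
\[
\frac{\cos 3\theta}{\cos\theta}=\kappa-1,\qquad \frac{\cos 5\theta}{\cos\theta}=\kappa^2-\kappa-1,\qquad
\frac{\sin^2 2\theta}{\cos^2\theta}=2-\kappa .
\]
So the series from Theorem~\ref{t:B} are
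\[
S=\frac{\kappa-1}{\kappa^2-\kappa-1},\qquad t=\frac{2-\kappa}{(\kappa-1)^2}\cdot S^{-1}.
\]
In terms of $z:=(2-\kappa)/(\kappa-1)$ we have $\kappa-1=(1+z)^{-1}$, and therefore
\[
t=z(1-z-z^2),\qquad S=\frac{1+z}{1-z-z^2}=\frac1t-\frac1z .
\]
The Lagrange inversion formula \cite[Theorem 5.4.2]{St} says that if $z=t\varphi(z)$ and $\varphi(0)\ne 0$ then $j\cdot[t^j]z^k=k\cdot[z^{j-k}]\varphi(z)^j$ for all integers $j,k$. Taking $k=-1$, we get for $j\ge 1$
\[
\tau(2j,j)=\frac1j\,[z^{j+1}](1-z-z^2)^{-j}=\frac1j\sum_{l\ge 0}\binom{j+l-1}{l}\,[z^{j+1}](z+z^2)^l .
\]
Finally, $[z^{j+1}](z+z^2)^l=\binom{l}{j-l+1}$. \qed

\section{Some cases of log-concavity}\label{s:logconcave}

\subsection{Formulation of the result}
Recall the polynomials $P_{i,j}$ from Subsect.~\ref{ss:intro-logconcave}. By Remark~\ref{r:symmetry}, $P_{i,j}=P_{j,i}$.

\begin{prop}\label{p:logconcave}
Suppose that $\min(i,j)\le 2$ or $|i-j|\le 1$. Write
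\[
P_{i,j}(m)=\sum_ka_km^k=\sum_kc_k\binom mk .
\]
Then the sequences $|a_k|$ and $c_k$ are non-negative and log-concave, and they have no internal zeros. In particular, they are unimodal.
\end{prop}

\subsection{A criterion}
Call a polynomial \emph{admissible} if it has the form
\[
C\binom mn\prod_{\nu}(m-\rho_\nu),\qquad C>0,\quad n\ge 1,\quad 0\le\rho_\nu<n .
\]
The following lemma is a variant of results of F.~Brenti \cite{Br}.

\begin{lem}\label{l:criterion}
The conclusion of Proposition~\ref{p:logconcave} holds for every admissible polynomial $P$.
\end{lem}

\begin{proof}
We use Newton's inequalities in the following form: if $\sum_kh_kz^k$ has positive leading coefficient and only real non-positive roots, then both $h_k$ and $k!\,h_k$ are non-negative log-concave sequences without internal zeros. Applying this to $\pm P(-z)$, we get the assertion about $|a_k|$.

Set $E_P(z):=\sum_kc_kz^k/k!$. Since $(m-\rho)\binom mk=(k-\rho)\binom mk+(k+1)\binom m{k+1}$, multiplying $P$ by $m-\rho$ replaces $E_P$ by $zE_P'+(z-\rho)E_P$. Thus $E_P=z^nG$, where $G$ is obtained from a positive constant by a sequence of operations
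\[
G\mapsto\tilde G:=zG'+(z+a)G,\qquad a=n-\rho_\nu>0 .
\]
Suppose that $G$ has degree $d$ and all its roots are negative. On $[-\infty,0]$ the function $|z|^ae^zG$ vanishes at both ends and at the roots of $G$. Its derivative on $(-\infty,0)$ is $z^{-1}|z|^ae^z\tilde G$. By Rolle's theorem, $\tilde G$ has $d+1$ negative roots, counted with multiplicity.

So all roots of the final polynomial $G=\sum_kh_kz^k$ are negative. Then
\[
c_{n+k}=(k+1)\cdots(k+n)\cdot k!\,h_k
\]
is a product of log-concave sequences in $k\ge 0$, and $c_k=0$ for $k<n$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:logconcave}}
We will check that $P_{i,j}$ is admissible. This is clear for $P_{1,j}=\binom mj$.

\subsubsection{The case $|i-j|\le 1$}
Let $i\ge 2$ and set $R:=i(m-1)^2+m$. For $b=c=g=m$, the formulas of \cite{RW} and \cite[Sect.~3]{BLMMR} (Conjectures 7 and 9 of \cite{ERS}) read
\[
P_{i,i}=\frac m{i!}\prod_{n=1}^{i-1}(R-n),\qquad P_{i,i-1}=\frac{m(m-1)}{i!}\prod_{n=2}^{i-1}(R-n).
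\]
For $1\le n\le i-1$ the quadratic polynomial $R-n$ is positive at $m=0$ and $m=2$, and it equals $1-n\le 0$ at $m=1$. So its roots lie in $(0,2)$. Both $P_{i,i}$ and $P_{i,i-1}$ vanish at $0$ and $1$, so they are admissible.

\subsubsection{The case $(2r,2)$, $r\ge 1$}\label{sss:even}
Expanding the formulas of Proposition~\ref{p:integer} to second order for $p=r$ and $b=c=g=m$, we get
\[
P_{2r,2}=\Bigl(r(m-r)+\frac12\Bigr)\binom mr^2-\frac12\binom{2m}{2r}.
\]
Set $D_r:=\prod_{n=1}^r(m-n+\frac12)$. Then $P_{2r,2}=\binom mr\cdot Q$, where
\[
Q=\Bigl(r(m-r)+\frac12\Bigr)\binom mr-C\cdot D_r,\qquad C>0 .
\]
The polynomial $Q$ has degree $r+1$ and positive leading coefficient. At $m=0,1,\ldots,r-1$ its sign is $(-1)^{r-1-m}$. Moreover, $Q(r-\frac12)\le 0$ and $Q(r)=P_{2r,2}(r)=0$. So $Q$ has $r$ roots in $(0,r)$ in addition to the root $r$. Hence $P_{2r,2}$ is admissible with $n=r+1$.

\subsubsection{The case $(2,2r+1)$, $r\ge 1$}
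Let us solve \eqref{e:system} modulo $x^2$ for $(p,q)=(2,2r+1)$. The weight of $xy^n$ is positive for $n\le r$ and negative for $n>r$. Using the identity
\[
\sum_{n\le r}\binom bny^n=(1+y)\sum_{n<r}\binom{b-1}ny^n+\binom{b-1}ry^r,
\]
we obtain
\[
u\equiv cx\sum_{n\le r}\binom bny^n,\qquad
v\equiv b\log(1+y)+bc\binom{b-1}r\frac{xy^{r+1}}{1+y}\pmod{x^2}.
\]
So the coefficient of $x^2y^{2r+1}$ in $c\log(1+xe^v)$ equals $bc^2\binom{b-1}r^2-\frac c2\binom{2b}{2r+1}$. By Theorem~\ref{t:system} and \eqref{e:tau},
\[
P_{2,2r+1}=\frac{(r+1)^2}{2}\binom m{r+1}^2-\frac14\binom{2m}{2r+1}=\binom m{r+1}\cdot Q,
\]
where $Q=C_1\binom m{r+1}-C_2D_r$, the constants $C_1,C_2$ are positive, and $D_r$ is as in Subsect.~\ref{sss:even}. At $m=0,1,\ldots,r$ the sign of $Q$ is $(-1)^{r+1-m}$, and $Q(r+1)=\binom{r+1}2>0$. So all the $r+1$ roots of $Q$ lie in $(0,r+1)$, and $P_{2,2r+1}$ is admissible. \qed

\end{document}
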